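\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{Unity}{Unity}[section]
\newtheorem{dfn}[Unity]{Definition}
\newtheorem{rmk}[Unity]{Remark}
\newtheorem{ntt}[Unity]{Notation}
\newtheorem{case}{Case}

\theoremstyle{plain}
\newtheorem{thm}[Unity]{Theorem}
\newtheorem{prop}[Unity]{Proposition}
\newtheorem{lem}[Unity]{Lemma}

\newcommand{\ch}{{\rm ch}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\title[A linear bound for higher order minimal families]{A linear bound for higher order minimal families on Fano manifolds with nef Chern characters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Fano manifolds, rational curves, Chern characters, rational subvarieties.}
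\subjclass[2020]{Primary 14J45, Secondary 14C17, 14M20.}

\begin{abstract}
Let $X$ be a Fano manifold with nef Chern characters $\ch_2(X),\ldots,\ch_N(X)$, and let $d$ be the dimension of a minimal family of rational curves through a general point. Suzuki and Nagaoka showed that $X$ is covered by rational $N$-folds if $d\ge N^2-N-1$ and the higher order minimal families satisfy further conditions. For $N\ge 12$, we remove these conditions and obtain the optimal bound $d\ge N-1$. We also give linear bounds under which the higher order minimal families are Fano manifolds.
\end{abstract}

\maketitle

\section{Introduction}

We work over $\mathbb{C}$. A Fano manifold $X$ is covered by rational curves (\cite{Mo}). We write $X\vdash H_1$ if $H_1$ is a family of rational curves of least anticanonical degree through a general point of $X$. The dimension $d$ of $H_1$ depends only on $X$. As long as the families are again Fano manifolds, the construction can be repeated, and one obtains T.\ Suzuki's \textit{higher order minimal families} $X\vdash H_1\vdash\cdots\vdash H_i$ (\cite{Su1}). The least $i$ for which some $H_i$ is not a Fano manifold is denoted by $\underline{N}_X$. A point does not count as a Fano manifold, so that
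$$\underline{N}_X\le d+1,\qquad \underline{N}_{\PP^n}=n,\qquad \underline{N}_{Q^n}=\lceil n/2\rceil .$$
We write $i_X$ for the pseudo-index, the least anticanonical degree of a rational curve on $X$.

Positivity of the Chern characters of $X$ is expected to give long chains and large rational subvarieties. A.\ J.\ de Jong and J.\ Starr (\cite{JS}) found rational surfaces in this way, and C.\ Araujo and A.-M.\ Castravet (\cite{AC}) found rational $3$-folds. In arbitrary dimension, the following is known for $X$ with nef $\ch_2(X),\ldots,\ch_N(X)$ and $d\ge N^2-N-1$:
\begin{enumerate}
\item $\underline{N}_X\ge N$.
\item $X$ is covered by rational $N$-folds, provided that there is a chain with $H_1\not\cong Q^d$ in which none of $H_1,\ldots,H_{N-1}$ is a projective space.
\end{enumerate}
This is due to Suzuki (\cite{Su1}) for $N\le100$ and to T.\ Nagaoka (\cite{Na}) for all $N$; see also N.\ Minami's account \cite{Mi}. Later, Suzuki (\cite{Su2}) reached both conclusions without the conditions on the $H_i$, but under stronger assumptions than nefness, such as $\ch_k(X)\ge (N+1)/k!$ on all $k$-dimensional subvarieties for $k\le N$.

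We assume only nefness and replace the quadratic bound by a linear one.

\begin{thm}\label{Thm1}
Let $N\ge3$, and let $X$ be a Fano manifold such that $\ch_2(X),\ldots,\ch_N(X)$ are nef. Assume that its minimal families have dimension $d\ge\max\{N-1,11\}$.
\begin{enumerate}
\item We have $\underline{N}_X\ge N$ under any one of the following conditions:
\begin{enumerate}
\item $d\ge 2N-3$;
\item $i_X\ge N$;
\item no polarized minimal family of $X$ is isomorphic to $(Q^d,\OO(2))$.
\end{enumerate}
\item Without any further condition, $X$ is covered by rational $N$-folds.
\end{enumerate}
\end{thm}

The bounds are smaller than $N^2-N-1$ for every $N\ge5$. For $N\ge12$, the bound $d\ge N-1$ is optimal in (1)(b), (1)(c) and (2), because $\PP^{N-1}$ has $d=N-2$ and satisfies neither conclusion. For $N\ge 12$, both conclusions also follow from the single inequality $i_X\ge N+1$, which is optimal for the same reason.

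If the minimal rational curves do not degenerate, for example if they are lines, then a bound independent of $N$ is enough.

\begin{thm}\label{Thm2}
Let $N\ge3$, and let $X$ be a Fano manifold such that $\ch_2(X),\ldots,\ch_N(X)$ are nef. Let $X\vdash H_1$ be an unsplit family (Definition \ref{DefUnsplit}) of dimension $d\ge11$. Then at least one of the following holds:
\begin{enumerate}
\item $X\cong\PP^{d+1}\times X'$ for a projective manifold $X'$.
\item $\underline{N}_{H_1}\ge N-1$, and $X$ is covered by rational $N$-folds.
\end{enumerate}
In particular, if $X$ has Picard number one and $\dim X\ge N$, then $X$ is covered by rational $N$-folds.
\end{thm}

We have not been able to remove the conditions (a)--(c) altogether (see Remark \ref{RmkLast}), and we do not know whether the constant $11$ is needed.

The proofs start from the inequality $c_1(H_i)\ge\frac{i}{i+1}(\dim H_i)L_i$, where $L_i$ is the natural polarization. It shows that a chain can stop early only by passing through a projective space or reaching a point. We then exclude these possibilities by constructing cycles on which $\ch_2$ or $\ch_3$ is too small.

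Section 2 collects facts on rational curves, and Section 3 contains three polynomial identities. In Section 4, we estimate the Chern characters of $H_i$. Section 5 treats unsplit families isomorphic to projective spaces or quadrics. The theorems are proved in Section 6.

\section{Families of rational curves}

A class $\alpha$ of codimension $k$ is \textit{nef}, written $\alpha\ge0$, if it has non-negative degree on every $k$-dimensional subvariety. We write $\alpha>0$ if all these degrees are positive. A line bundle and its first Chern class are denoted by the same letter. Our general reference is \cite{Ko}. In this section, $X$ is a Fano manifold of dimension $n$, and $x\in X$ is a general point.

\begin{dfn}
A \textit{minimal family} is an irreducible component $H$ of ${\rm RatCurves}^n(X,x)$ whose members have the least possible anticanonical degree. It is a projective manifold, and we put $d=\dim H$. Let $\pi:U\to H$ be the universal $\PP^1$-bundle and $e:U\to X$ the evaluation. The \textit{tangent map} $\tau:H\to\PP(T_xX^\vee)$ is finite and birational onto its image (\cite{Ke}, \cite{HM}). With $L=\tau^*\OO(1)$, the pair $(H,L)$ is a \textit{polarized minimal family}. We put $T=\pi_*e^*$, and denote by $H^\circ\subset H$ the locus of curves that are smooth at $x$.
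\end{dfn}

\begin{lem}\label{LemBasic}
Let $C$ be a curve parametrized by $H$.
\begin{enumerate}
\item {\rm(\cite{CMSB})} $d=-K_X\cdot C-2\le n-1$, with equality only for $X\cong\PP^n$.
\item {\rm(\cite[Theorem 3.3]{Ke}, \cite[Corollary 2.8]{Ar})} The set $H\setminus H^\circ$ is finite. It is empty if $(H,L)\cong(\PP^d,\OO(1))$.
\item {\rm(\cite[V.3.7.5]{Ko}, \cite[Lemma 2.4]{Su2})} If $R\subset H^\circ$ is a complete rational variety, then $e(\pi^{-1}(R))$ is a rational variety of dimension $\dim R+1$.
\end{enumerate}
\end{lem}

\begin{lem}[{\cite[Proposition 1.3, Lemma 2.7]{AC}, \cite[Lemma 2.10]{Su1}}]\label{LemT}
The map $T$ preserves nefness. If $D$ is a divisor of degree $a$ on the curves of $H$ and $\alpha$ is a class of positive codimension, then $T(D^k)=a^kL^{k-1}$ and $T(\alpha D^k)=a^kT(\alpha)L^k$. Moreover,
\begin{equation}\label{EqAC}
\ch(H)+1+e^L=\frac{L}{1-e^{-L}}\sum_{k\ge1}T(\ch_k(X)).
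\end{equation}
In particular, $c_1(H)=\frac d2L+T(\ch_2(X))$.
\end{lem}

\begin{lem}[{\cite[Proposition 4.8(3)]{Su1}}]\label{LemLines}
If $\ch_2(X)\ge0$, $d\ge5$ and $H\not\cong\PP^d,Q^d$, then every minimal family on the Fano manifold $H$ consists of curves of $L$-degree one.
\end{lem}

\begin{dfn}\label{DefUnsplit}
The curves of $H$ are free, so they belong to a unique irreducible component $\cM$ of ${\rm RatCurves}^n(X)$. We call $H$ \textit{unsplit} if $\cM$ is proper. This holds if the curves have degree one for some ample line bundle, and also if $d+2<2i_X$.
\end{dfn}

\begin{ntt}\label{NttY}
Let $\cU\to\cM$ be the universal $\PP^1$-bundle, and $\psi$ its relative canonical class. We view $\cU$ as the space of pointed curves. Then $(H,L)$ is a connected component of a general fiber of $\cU\to X$, polarized by $\psi$. If $H$ is unsplit, $\psi$ is ample on every fiber of $\cU\to X$, since there it is a positive multiple of the polarization coming from the Chow variety.

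For a general fiber $C\cong\PP^1$ of $\cU\to\cM$, we set $Y=C\times_X\cU$, and let $s:C\to Y$ be the diagonal section. For general $y\in C$, let $H_y$ be the component of the fiber $Y_y$ containing $s(y)$. If $H$ is a projective space or a quadric, then $(H_y,\psi)\cong(H,L)$, as these polarized manifolds are rigid.

We have $T_X|_C\cong\OO(2)\oplus\OO(1)^d\oplus\OO^{n-d-1}$. Hence $Y\to C$ is smooth along $s$, with relative tangent space $H^0(N_{C/X}(-y))$ at $s(y)$. This gives
$$s^*T_{Y/C}\cong\OO(-1)^d,\qquad s^*\psi\cong\OO(-2).$$
For every $y\in C$, the tangent map of $Y_y$ is a rational map defined by sections of $\psi$. It is an immersion at $s(y)$, because $H^0(N_{C/X}(-2y))=0$.
\end{ntt}

\begin{lem}\label{LemCover}
Assume that $d\ge3$ and that $H$ is isomorphic to $\PP^d$ or $Q^d$. Then $X$ is covered by rational $k$-folds for every $k\le d+1$.
\end{lem}

\begin{proof}
If $(H,L)\cong(\PP^d,\OO(1))$, we apply Lemma \ref{LemBasic}(2) and (3). Assume that this is not the case. The component of $Y$ containing $s(C)$ is rational, since its generic fiber over $C$ is a projective space or a quadric with a rational point. So the universal curve $W$ over it is a rational variety of dimension $d+2$.

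Let $F$ be the closure of the image of $W$ in $X$, and suppose that $\dim F\le d+1$. Then $F$ is the locus swept out by $H_y$, for every general $y\in C$. As $C$ is a general member of $H_y$, its general point is a smooth point of $F$. At such a point, the tangent map is finite and birational onto the projectivized tangent space of $F$. Thus $(H,L)\cong(\PP^d,\OO(1))$, a contradiction.

Hence there is a generically finite dominant map $\PP^{d+2}\dashrightarrow F$. A general $k$-plane with $k\le d+1$ is mapped birationally onto its image. As $C$ and the plane vary, these images cover $X$.
\end{proof}

\section{Power sums and binomial coefficients}

\begin{ntt}
For $P\in t\,\mathbb{Q}[t]$, let $SP\in t\,\mathbb{Q}[t]$ be the polynomial with $SP(m)=P(1)+\cdots+P(m)$ for all positive integers $m$. For $i\ge1$, put
$$P_i=\binom{t+i-1}{i}=\frac{t(t+1)\cdots(t+i-1)}{i!}.$$
\end{ntt}

The Bernoulli numbers are given by $\frac{t}{1-e^{-t}}=\sum_m(-1)^mB_m\frac{t^m}{m!}$. The classical formula for power sums reads
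\begin{equation}\label{EqSum}
St^j=\frac1{j+1}\sum_{m=0}^j(-1)^mB_m\binom{j+1}{m}t^{j+1-m}.
\end{equation}

\begin{lem}\label{LemPoly}
For $i\ge1$, we have
$$S^it=P_{i+1},\qquad S^it^2=\frac{2t+i}{i+2}P_{i+1},\qquad S^it^3=\frac{6t^2+6it+i(i-1)}{(i+2)(i+3)}P_{i+1}.$$
\end{lem}

\begin{proof}
Pascal's rule gives $SP_i=P_{i+1}$. Apply $S^i$ to $t=P_1$, $t^2=2P_2-P_1$ and $t^3=6P_3-6P_2+P_1$, and use $(m+1)P_{m+1}=(t+m)P_m$.
\end{proof}

\section{The Chern characters of higher order minimal families}

Fix a chain $X\vdash H_1\vdash\cdots\vdash H_i$. Let $L_l$ and $d_l$ be the polarization and the dimension of $H_l$. For $l\ge2$, let $a_l$ be the $L_{l-1}$-degree of the curves parametrized by $H_l$. We write $T^l$ for the composite of the first $l$ maps $T$.

\begin{ntt}
For $j\ge0$ and $P=\sum_{k=1}^{i+j}p_kt^k$, we define a class of codimension $j$ on $H_i$ by
$$\langle P\rangle_{i,j}=\sum_{k\le i}p_k\,k!\,T^k(\ch_k(X))L_i^j+\sum_{k>i}p_k\,k!\,T^i(\ch_k(X))L_i^{i+j-k}.$$
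Here $T^k(\ch_k(X))$ is a number. The class $\langle P\rangle_{i,j}$ is nef if all $p_k\ge0$ and $\ch_2(X),\ldots,\ch_{i+j}(X)$ are nef. We have $\langle P\rangle_{i,j}L_i=\langle P\rangle_{i,j+1}$. If $a_{i+1}=1$ and $j\ge1$, Lemma \ref{LemT} gives $T\langle P\rangle_{i,j}=\langle P\rangle_{i+1,j-1}$.
\end{ntt}

The next formula is a compact form of \cite[Proposition 4.4]{Su1}. For $j=1,2$, the polynomials $S^it^j$ appear in \cite[Proposition 3.5]{Su2}, which builds on \cite{Na}.

\begin{prop}\label{PropCh}
If $a_2=\cdots=a_i=1$, then for $j\ge1$,
$$j!\,\ch_j(H_i)=\langle S^it^j\rangle_{i,j}-iL_i^j.$$
\end{prop}

\begin{proof}
Write $St^j=\sum_kp_kt^k$, so that $\sum_kp_k=1$. With $H_0=X$, the formulas \eqref{EqAC} and \eqref{EqSum} give
$$j!\,\ch_j(H_i)=\sum_kp_k\,T\bigl(k!\,\ch_k(H_{i-1})\bigr)L_i^{j+1-k}-L_i^j.$$
This is the assertion for $i=1$. For $i\ge2$, induction turns the right-hand side into $\sum_kp_k\bigl(\langle S^{i-1}t^k\rangle_{i,j}-(i-1)L_i^j\bigr)-L_i^j$, as required.
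\end{proof}

The estimates in \cite{Su1} are in terms of $d_1$. We use invariants of $H_i$ itself.

\begin{prop}\label{PropIneq}
Assume that $\ch_2(X),\ldots,\ch_N(X)$ are nef and that $a_2=\cdots=a_i=1$. Put $E_i=c_1(H_i)-\frac{i\,d_i}{i+1}L_i$.
\begin{enumerate}
\item If $i\le N-1$, then $E_i\ge0$. In particular, $H_i$ is a Fano manifold or a point.
\item If $i\le N-2$, then $2\,\ch_2(H_i)\ge\frac{i}{i+2}\bigl(c_1(H_i)-2L_i+2E_i\bigr)L_i$.
\item If $i\le N-3$, then $6\,\ch_3(H_i)\ge\frac{i(i-1)}{(i+2)(i+3)}\bigl(c_1(H_i)+iL_i\bigr)L_i^2-iL_i^3$.
\end{enumerate}
\end{prop}

\begin{proof}
Proposition \ref{PropCh} and the equality $T(c_1(H_{i-1}))=d_i+2$ give
$$\langle P_{i+1}\rangle_{i,1}=c_1(H_i)+iL_i,\qquad\langle P_i\rangle_{i,0}=d_i+i+1.$$
Since $(i+1)P_{i+1}=tP_i+iP_i$, we get $(i+1)E_i=\langle tP_i\rangle_{i,1}$. This proves (1).

The polynomial $tP_{i+1}-\frac{i}{i+1}tP_i$ has non-negative coefficients, so $\langle tP_{i+1}\rangle_{i,2}\ge iE_iL_i$ when $i\le N-2$. By Lemma \ref{LemPoly},
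$$2\,\ch_2(H_i)\ge\frac{2iE_iL_i+i(c_1(H_i)+iL_i)L_i}{i+2}-iL_i^2,$$
which is (2). For (3), we discard the terms with $t^2P_{i+1}$ and $tP_{i+1}$ from the formula for $S^it^3$.
\end{proof}

\section{Unsplit families isomorphic to projective spaces and quadrics}

In this section, $X$ is a Fano manifold and $(H,L)$ is an unsplit polarized minimal family of dimension $d\ge1$.

Araujo (\cite{Ar}) showed that a family with linear tangent image comes from a projective bundle over an open set, up to a quasi-finite cover. Nefness of $\ch_2$ gives a global product.

\begin{prop}\label{PropLinear}
If $\ch_2(X)\ge0$ and $(H,L)\cong(\PP^d,\OO(1))$, then $X\cong\PP^{d+1}\times X'$ for a projective manifold $X'$.
\end{prop}

\begin{proof}
Put $r=d+1\ge2$.

\textit{Step 1.} Let $B$ be a point or a smooth projective curve, and let $P\to B$ be a $\PP^r$-bundle. Let $f:P\to X$ be a morphism such that $-f^*K_X$ has degree $r+1$ on lines in the fibers. Each $f_b:P_b\to X$ is then finite. Let $G\to B$ be the Grassmannian bundle of lines, and $\pi$ the universal line over $G$. Let $G^\circ$ be the open set of lines along which $df:T_{P/B}\to f^*T_X$ is generically injective. Its complement has codimension at least two in every fiber $G_b$.

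On the universal line over $G^\circ$, the cokernel $\cQ$ of $df$ is flat over $G^\circ$ and has degree zero on each line $\ell$. The sheaf $\cQ|_\ell$ is a trivial vector bundle exactly when $\cQ|_\ell(-1)$ has no cohomology. So the lines where this fails form the zero locus of the canonical section $\theta$ of $(\det R\pi_*\cQ(-1))^{-1}$. By Grothendieck--Riemann--Roch, this line bundle has class $-\pi_*\ch_2(\cQ)$. The Euler sequence gives $\pi_*\ch_2(T_{P/B})=-\frac12K_{G/B}$. Thus, if $\theta\ne0$, the closure $J$ of its zero divisor satisfies
\begin{equation}\label{EqJump}
\pi_*f^*\ch_2(X)\equiv-\tfrac12K_{G/B}-J.
\end{equation}

Suppose that $J$ misses $G_b$. Every point of $P_b$ lies on a line of $G^\circ$, so $f_b$ is an immersion. Its normal bundle is trivial on all lines, and hence trivial (\cite[I.3.2.1]{OSS}).

\textit{Step 2.} The contracted section of $U\to H$ has normal bundle $-L$. So $U$ is the blow-up of $\PP^r$ at a point $o$, and $e$ descends to $f:\PP^r\to X$. On a general line through $o$, the sheaf $\cQ$ is globally generated of degree zero, hence a trivial bundle. Thus $\theta\ne0$. On a pencil of lines through $o$, the left-hand side of \eqref{EqJump} has degree $(d+1)-\frac d2=\frac{r+1}2$ by Lemma \ref{LemT}. This is also the degree of $-\frac12K_G$, so $J=0$.

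\textit{Step 3.} Let $u\in\cU$ be arbitrary. Choose a smooth projective curve $B\to\cU$ through $u$ and a general point. Normalize the component of $B\times_X\cU$ containing the diagonal section. On this normal variety, $\psi$ is ample over $B$, and the general polarized fiber is $(\PP^d,\OO(1))$. By Fujita's lemma for normal varieties (\cite[Proposition 4.10]{AD2}), it is a $\PP^d$-bundle with tautological class $\psi$. Contracting the marked section of the universal curve fiberwise, we obtain $f:P\to X$ as in Step 1, and $u$ is a pointed line in a fiber of $P$.

By Step 2, $J$ is a sum of $m\ge0$ fibers. Put $g=\dim G$. As $B$ is a curve, $K_{G/B}^g=0$. The class \eqref{EqJump} is nef, so
$$0\le\bigl(-\tfrac12K_{G/B}-J\bigr)^g=-gm\bigl(-\tfrac12K_{G_b}\bigr)^{g-1}.$$
Hence $m=0$. Therefore every member of $\cM$ is a line in an immersed $\PP^r$ with trivial normal bundle. All lines of such a $\PP^r$ are free and belong to $\cM$.

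\textit{Step 4.} It follows that $\cU\to X$ is smooth. Its fibers are connected, because $X$ is simply connected. For an immersion $f:\PP^r\to X$ as above and any $a\in\PP^r$, the fiber over $f(a)$ therefore consists exactly of the lines through $a$. In particular, two images $f(\PP^r)$ are equal or disjoint.

The map from $\PP^r$ to the normalization of $f(\PP^r)$ is \'etale, and it has degree one since $\chi(\OO_{\PP^r})=1$. If $f(a)=f(a')$, a general line through $a$ has the same image as a line through $a'$. The two lines then coincide, so $a=a'$. Thus the images are embedded projective spaces with trivial normal bundle, and they partition $X$. They form a smooth open subset $X'$ of the Hilbert scheme whose universal family maps isomorphically to $X$. We obtain a $\PP^r$-bundle $\varphi:X\to X'$ over a rationally connected projective manifold.

Pull $\varphi$ back along any morphism $\PP^1\to X'$. The result is the bundle of one-dimensional subspaces of some $\bigoplus\OO(b_l)$ with $b_0\ge\cdots\ge b_r$. On the section of $G$ defined by $\OO(b_0)\oplus\OO(b_1)$, the nef class \eqref{EqJump} has degree $\frac12\sum_{l\ge2}(2b_l-b_0-b_1)$. So all $b_l$ are equal.

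Consequently $\varphi_*\OO(-K_{X/X'})$ is trivial on every rational curve. On a rationally connected manifold, such a bundle is trivial (\cite{BS}). Its sections define a morphism from $X$ to a projective space which embeds each fiber of $\varphi$. The image of the fiber is constant along rational curves in $X'$, and hence constant. Therefore $X\cong\PP^r\times X'$.
\end{proof}

We next study the varieties $H_y$ as $y$ moves along a general minimal rational curve. This point of view is familiar from the work of N.\ Mok (\cite{Mk}).

\begin{prop}\label{PropConic}
Let $C$ be a general member of $\cM$.
\begin{enumerate}
\item If $(H,L)\cong(\PP^d,\OO(2))$, there is a morphism from a smooth projective $3$-fold $W$ to $X$ such that $\ch_3(X)\cdot W\le-\frac{d+5}6$ and
$$D_1D_2D_3\cdot W=2(D_1\cdot C)(D_2\cdot C)(D_3\cdot C)$$
for all divisors $D_1,D_2,D_3$ on $X$.
\item If $(H,L)\cong(Q^d,\OO(2))$ and $d\ge3$, then $\ch_3(X)$ is not nef.
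\end{enumerate}
\end{prop}

\begin{proof}
We use Notation \ref{NttY}. The lines of $H_y$ have $\psi$-degree two, and we call them \textit{conics}.

\textit{Step 1.} No fiber $Y_y$ contains a rational curve of $\psi$-degree one through $s(y)$. Indeed, the universal curve over its normalization would be the blow-up of $\PP^2$ at a point. We would get a morphism $\PP^2\to X$ with $C$ as a line. The pencil of lines through a general $y'\in C$ would be a curve of $\psi$-degree one in $H_{y'}$, which is impossible.

\textit{Step 2.} Since $s^*T_{Y/C}\cong\OO(-1)^d$, the tangent directions of the fibers along $s$ form the product $C\times\PP^{d-1}$. In case (1), fix a point of $\PP^{d-1}$, and take for general $y$ the conic through $s(y)$ with this direction. In case (2), take all conics through $s(y)$; they form a quadric $Q^{d-2}$.

Take the closure of this family in the relative Chow variety of $Y\to C$. After a finite base change $B\to C$ and normalization, we obtain a normal projective variety $\cD\to B$ with reduced fibers. In case (1), we take $\cD=B=C$. By Step 1 and the ampleness of $\psi$, all cycles parametrized by $\cD$ are irreducible and reduced. The normalized universal cycle is therefore a $\PP^1$-bundle $\rho:\Sigma\to\cD$ (\cite[II.2.8]{Ko}). The points $s(y)$ define a section of $\rho$, again denoted by $s$.

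Each fiber of $\rho$ is immersed in $Y_y$ at $s$. Otherwise its composite with the tangent map, which is non-constant of degree at most two, would be a double cover of a line ramified at $s$. As the tangent map is an immersion at $s(y)$, the fiber would not map birationally onto its image in $Y_y$.

So the tangent direction at $s$ defines a morphism $v:\cD\to\PP^{d-1}$. Let $h=v^*\OO(1)$, let $\eta$ be the pull-back of $\OO_C(1)$, and put $\mu=h+\eta$. The normal bundle of $s$ in $\Sigma$ is $-\mu$. In case (1), $h=0$. In case (2), $v$ is finite on each fiber of $\cD\to B$. To see this, take a curve in a fiber. The ruled surface over it maps generically finitely to $Y$ and the section $s$ is contracted, so $s$ has negative self-intersection there. Thus every positive combination of $h$ and $\eta$ is ample.

\textit{Step 3.} Let $\pi:W\to\Sigma$ be the universal curve, $\sigma$ its marked section, and $V$ the pull-back of $T_X$ to $W$. Put
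$$\Phi=\rho_*\pi_*\ch_3(V).$$
By the projective bundle formula in $K$-theory, $\Phi$ is a $\mathbb{Q}$-Cartier class on $\cD$. It is nef if $\ch_3(X)$ is nef.

For divisor classes on $\cD$, write $A\preceq A'$ if $A'-A$ is $\mathbb{Q}$-linearly equivalent to an effective $\mathbb{Q}$-divisor supported in fibers of $\cD\to B$. To prove such relations, we may remove subsets of codimension two from $\cD$. In particular, we may assume that $\cD\to B$ is smooth.

Let $\cT$ be the cokernel of $\pi_*T_\pi(-\sigma)\to\pi_*V(-\sigma)$, and put $\mathcal{R}=R^1\pi_*V(-\sigma)$. The locus of non-free curves in $\Sigma$ lies over finitely many points of $B$ and misses $s$, so it has codimension at least two. Outside this locus, $\mathcal{R}=0$ and $\cT$ is the pull-back of $T_{Y/C}$. The sheaf $\cT$ is torsion-free. Since $T_\pi=2\sigma+\psi$ and $\sigma|_\sigma=-\psi$, Grothendieck--Riemann--Roch gives
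$$\ch(\cT)-\ch(\mathcal{R})+1+e^\psi=\frac{\psi}{1-e^{-\psi}}\,\pi_*\ch(V).$$
Solving for $\pi_*\ch(V)$, we find
\begin{equation}\label{EqGRR}
\pi_*\ch_3(V)=\ch_2(\cT)-\ch_2(\mathcal{R})-\tfrac12c_1(\cT)\psi+\tfrac{d+2}6\psi^2.
\end{equation}
The class $\ch_2(\mathcal{R})$ is the codimension two cycle of $\mathcal{R}$, so $\rho_*\ch_2(\mathcal{R})\succeq0$.

Put $m=d+1$ in case (1), and $m=d$ in case (2). Over a general point of $B$, the restriction of $\cT$ to every fiber of $\rho$ is $\OO(2)\oplus\OO(1)^{m-2}\oplus\OO^{d+1-m}$. Restricting to a fiber and to $s$, we get $\psi=2(s+\mu)-2\eta$ and $c_1(\cT)=m(s+\mu)-d\eta$. Hence
\begin{equation}\label{EqPush}
\rho_*\psi^2=4\mu-8\eta,\qquad\rho_*(c_1(\cT)\psi)=2m\mu-2(m+d)\eta.
\end{equation}

Let $0=F_3\subset F_2\subset F_1\subset F_0=\cT$ be the saturated filtration in which $F_l$ restricts on a general fiber to the sum of the summands of degree at least $l$. Put $G_l=F_l/F_{l+1}$. The torsion-free sheaf $G_l(-ls)$ is trivial on all fibers over a general point of $B$. Applying Grothendieck--Riemann--Roch to its twist by $-s$ gives
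$$\rho_*\ch_2(G_l(-ls))=-c_1\bigl(R^1\rho_*G_l(-(l+1)s)\bigr)\preceq0.$$
Equivalently, $\rho_*\ch_2(G_l)\preceq l\,c_1(G_l)|_s+\frac{l^2}2({\rm rank}\,G_l)\mu$. Summing over $l$,
$$\rho_*\ch_2(\cT)\preceq c_1(F_1)|_s+c_1(F_2)|_s+\tfrac{m+2}2\mu.$$
The $F_l$ are reflexive near $s$, so we may assume them locally free along $s$. Over a general point of $B$, $F_2|_s$ is the subbundle $N_{s/\Sigma}$ of $\cT|_s$. Thus $c_1(F_2)|_s\preceq-\mu$. Together with \eqref{EqGRR} and \eqref{EqPush}, this yields
\begin{equation}\label{EqPhi}
\Phi\preceq c_1(F_1)|_s+\Bigl(\frac{2(d+2)}3-\frac m2\Bigr)\mu+\Bigl(m+d-\frac{4(d+2)}3\Bigr)\eta.
\end{equation}

\textit{Step 4.} In case (1), $W$ is a smooth projective $3$-fold, $\mu=\eta$ and $c_1(F_1)|_s=-d\eta$. So \eqref{EqPhi} gives $\deg\Phi\le-\frac{d+5}6$. A divisor $D$ on $X$ pulls back to $(D\cdot C)(\sigma+\psi+\eta)$, as one sees on $\sigma$ and on a fiber of $\pi$. On $\Sigma$ we have $\psi^2=-4$ and $\psi\eta=2$, whence $(\sigma+\psi+\eta)^3=\psi^2+3\psi\eta=2$. This proves (1).

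In case (2), the fibers of $\cD\to B$ are reduced and $v$ is finite on them. So $v$ is a fiberwise immersion outside a subset of codimension two. The affine tangent spaces of the fibers then form a subbundle $\widehat T\subset\OO^d$ of rank $d-1$, with $c_1(\widehat T)=-K_{\cD/B}-(d-1)h$. On a smooth quadric, the ample part of the tangent bundle along a line is the orthogonal complement of the tangent direction. Hence $F_1|_s=\widehat T(-\eta)$ over a general point of $B$, and
$$c_1(F_1)|_s\preceq-K_{\cD/B}-(d-1)\mu.$$
By \eqref{EqPhi}, there is an effective $\mathbb{Q}$-divisor $\Delta$ on the projective variety $\cD$, supported in fibers, such that
$$-(K_{\cD/B}+\Delta)\sim_{\mathbb{Q}}\Phi+\frac{5d-14}6\,h+\frac{d+2}6\,\eta.$$
If $\ch_3(X)$ were nef, this class would be ample. But the relative anti-log-canonical class of a normal projective pair over a smooth curve is never ample when the pair is log canonical over the generic point (\cite[Theorem 5.1(1)]{AD1}). Here the general fiber is a smooth quadric disjoint from $\Delta$. This proves (2).
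\end{proof}

\section{Proof of Theorems}

Both theorems will follow from the next statement, in which $H_1$ need not be unsplit.

\begin{thm}\label{Thm3}
Let $N\ge3$, and let $X$ be a Fano manifold such that $\ch_2(X),\ldots,\ch_N(X)$ are nef. Let $(H_1,L_1)$ be a polarized minimal family of dimension $d\ge11$, not isomorphic to any of
$$(\PP^d,\OO(1)),\qquad(\PP^d,\OO(2)),\qquad(Q^d,\OO(2)).$$
\begin{enumerate}
\item We have $\underline{N}_{H_1}\ge N-1$.
\item $X$ is covered by rational $N$-folds.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (1)]
Suppose first that $H_1$ is a projective space or a quadric. Since $c_1(H_1)\ge\frac d2L_1$, the only remaining possibility is $(Q^d,\OO(1))$. Then \eqref{EqAC} gives
$$k!\,T(\ch_k(X))=(d+4-2^k)L_1^{k-1}.$$
Hence $2^k\le d+4$ for $k=\min\{N,d+1\}$. This forces $k=N$ and $d\ge2^N-4\ge2N-3$. So $\underline{N}_{H_1}=\lceil d/2\rceil\ge N-1$.

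From now on, let $H_1\not\cong\PP^d,Q^d$. Take any chain $H_1\vdash H_2\vdash\cdots$, continued until a family is not a Fano manifold. In this proof, we regard a point as the projective space $\PP^0$.

Suppose that $j\le N-2$, that $a_2=\cdots=a_j=1$, and that $H_j$ is not a projective space. Then $H_j$ is a Fano manifold by Proposition \ref{PropIneq}(1), and
\begin{equation}\label{EqDim}
d_{j+1}+2\ge\frac{j\,d_j}{j+1}\,a_{j+1}.
\end{equation}
We claim that $a_{j+1}=1$. For $j=1$, this is Lemma \ref{LemLines}. For $j\ge2$, the inequality $a_{j+1}\ge2$ would give $d_{j+1}+2>d_j$, contrary to Lemma \ref{LemBasic}(1).

So there is a first index $i$, with $2\le i\le N-1$, such that $H_i$ is a projective space or $i=N-1$. We have $a_2=\cdots=a_i=1$. If $H_i$ is not a projective space, then $H_{N-1}$ is a Fano manifold by Proposition \ref{PropIneq}(1), as desired.

Let $(H_i,L_i)\cong(\PP^k,\OO(a))$. The chain ends at $H_{i+k}$, so we must show that $i+k\ge N$. Assume that $i+k\le N-1$, and put $j=i-1$. Since $a_i=1$, the family $H_j\vdash H_i$ is unsplit. Since $H_j$ is not a projective space, $d_j\ge k+2$. From $d_1\ge11$ and \eqref{EqDim}, we get $d_2\ge4$, and also $d_3\ge1$ if $i\ge3$.

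If $k\ge1$, Proposition \ref{PropIneq}(1) gives $a\le\frac{(i+1)(k+1)}{ik}$. This is at most $\frac{15}8$ for $i=2$, and at most $\frac83$ for $i\ge3$. Three cases remain.

\begin{case}
$k=0$.
\end{case}

Here $3\le j\le N-2$, and \eqref{EqDim} gives $d_j=2$. As $c_1(H_j)\ge\frac32L_j$, the del Pezzo surface $H_j\not\cong\PP^2$ has no $(-1)$-curve, and $(H_j,L_j)\cong(\PP^1\times\PP^1,\OO(1,1))$. Thus $c_1(H_j)=2L_j$ and $E_j=\frac2{j+1}L_j$. Proposition \ref{PropIneq}(2) gives $\ch_2(H_j)>0$, whereas $\ch_2(\PP^1\times\PP^1)=0$.

\begin{case}
$k\ge1$ and $a=1$.
\end{case}

We have $\frac{j\,d_j}{j+1}>2$, because $d_1\ge11$, $d_2\ge4$ and $d_j\ge3$. Hence $\ch_2(H_j)>0$ by Proposition \ref{PropIneq}(1) and (2). Proposition \ref{PropLinear} gives $H_j\cong\PP^{k+1}\times Z$, with $\dim Z>0$. But $\ch_2(H_j)$ then vanishes on the product of a line and a curve in $Z$, a contradiction.

\begin{case}
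$k\ge1$ and $a=2$.
\end{case}

Proposition \ref{PropConic}(1) gives a $3$-fold $W\to H_j$ with
$$6\,\ch_3(H_j)\cdot W\le-6,\qquad L_j^3\cdot W=2,\qquad c_1(H_j)L_j^2\cdot W=2(k+2)\ge6.$$
On the other hand, $j\le N-3$, so Proposition \ref{PropIneq}(3) gives
$$6\,\ch_3(H_j)\cdot W\ge\frac{2j(j-1)}{j+2}-2j=-\frac{6j}{j+2}>-6.$$
This contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of (2)]
If $H_1\cong Q^d$, then $d\ge2N-3$ as shown above, and Lemma \ref{LemCover} applies. Otherwise, take a chain and the index $i$ as in the proof of (1). Either $H_i\cong\PP^k$ with $k\ge N-i$, or $i=N-1$ and $H_i$ is a Fano manifold. In both cases, $H_i$ contains a complete rational variety of dimension $N-i$.

For $2\le l\le i$, we have $a_l=1$. So the tangent map of $H_{l-1}$ sends the curves of $H_l$ isomorphically onto lines, and $H_l^\circ=H_l$. Repeated use of Lemma \ref{LemBasic}(3) gives a rational $(N-1)$-fold $R\subset H_1$ swept out by curves of $H_2$.

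These curves pass through a general point of $H_1$ and have anticanonical degree $d_2+2\le d$. Rational curves of degree at most $d$ through a fixed point cannot cover the $d$-fold $H_1$. Hence $R$ avoids the finite set $H_1\setminus H_1^\circ$. One more application of Lemma \ref{LemBasic}(3) gives a rational $N$-fold through the general point $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Since $d\ge N-1$, part (2) follows from Theorem \ref{Thm3}(2) and Lemma \ref{LemCover}.

For (1), we need $\underline{N}_{H_1}\ge N-1$ for every $X\vdash H_1$. This is clear if $H_1\cong\PP^d$. By Theorem \ref{Thm3}(1), it can therefore fail only if $(H_1,L_1)\cong(Q^d,\OO(2))$ and $\lceil d/2\rceil\le N-2$, that is, $d\le2N-4$. This is excluded by (a) and by (c). Under (b), we would have $d+2<2i_X$. Then $H_1$ would be unsplit, contrary to Proposition \ref{PropConic}(2).
\end{proof}

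\begin{proof}[Proof of Theorem \ref{Thm2}]
As $\ch_3(X)$ is nef, Proposition \ref{PropConic} rules out $(\PP^d,\OO(2))$ and $(Q^d,\OO(2))$. For $(\PP^d,\OO(1))$, Proposition \ref{PropLinear} gives (1). In all other cases, Theorem \ref{Thm3} gives (2). If $X$ has Picard number one, then (1) means that $X\cong\PP^{d+1}$, and the last assertion follows.
\end{proof}

\begin{rmk}\label{RmkLast}
For $N\ge12$, the implication from $d\ge N-1$ to $\underline{N}_X\ge N$ remains open in just one situation: some minimal family is isomorphic to $(Q^d,\OO(2))$, is not unsplit, and has $d\le2N-4$. The pair $(Q^d,\OO(2))$ occurs for a smooth hyperplane section of a Lagrangian Grassmannian. For this pair, \eqref{EqAC} gives
$$k!\,T(\ch_k(X))=(d+2)\,\frac{1-(-1)^k}{2^k}\,L_1^{k-1}\ge0$$
for every $k$. So nefness of the classes $T(\ch_k(X))$ alone cannot give a bound below $2N-3$, and other cycles, such as those of Proposition \ref{PropConic}, are needed.
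\end{rmk}

\begin{thebibliography}{99}

\bibitem{Ar}
C.\ Araujo, Rational curves of minimal degree and characterizations of projective spaces, \textit{Math.\ Ann.}, \textbf{335} (2006), 937--951.

\bibitem{AC}
C.\ Araujo and A.-M.\ Castravet, Polarized minimal families of rational curves and higher Fano manifolds, \textit{Amer.\ J.\ Math.}, \textbf{134} (2012), 87--107.

\bibitem{AD1}
C.\ Araujo and S.\ Druel, On Fano foliations, \textit{Adv.\ Math.}, \textbf{238} (2013), 70--118.

\bibitem{AD2}
C.\ Araujo and S.\ Druel, On codimension 1 del Pezzo foliations on varieties with mild singularities, \textit{Math.\ Ann.}, \textbf{360} (2014), 769--798.

\bibitem{BS}
I.\ Biswas and J.\ P.\ dos Santos, On the vector bundles over rationally connected varieties, \textit{C.\ R.\ Math.\ Acad.\ Sci.\ Paris}, \textbf{347} (2009), 1173--1176.

\bibitem{CMSB}
K.\ Cho, Y.\ Miyaoka, and N.\ I.\ Shepherd-Barron, Characterizations of projective space and applications to complex symplectic manifolds, \textit{Adv.\ Stud.\ Pure Math.}, \textbf{35} (2002), 1--88.

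\bibitem{JS}
A.\ J.\ de Jong and J.\ Starr, Higher Fano manifolds and rational surfaces, \textit{Duke Math.\ J.}, \textbf{139} (2007), 173--183.

\bibitem{HM}
J.-M.\ Hwang and N.\ Mok, Birationality of the tangent map for minimal rational curves, \textit{Asian J.\ Math.}, \textbf{8} (2004), 51--64.

\bibitem{Ke}
S.\ Kebekus, Families of singular rational curves, \textit{J.\ Algebraic Geom.}, \textbf{11} (2002), 245--256.

\bibitem{Ko}
J.\ Koll\'ar, \textit{Rational Curves on Algebraic Varieties}, Ergeb.\ Math.\ Grenzgeb., vol.\ 32, Springer (1996).

\bibitem{Mi}
N.\ Minami, On higher Fano varieties -- a summary, \textit{RIMS K\^oky\^uroku}, \textbf{2098}.

\bibitem{Mk}
N.\ Mok, Recognizing certain rational homogeneous manifolds of Picard number 1 from their varieties of minimal rational tangents, \textit{AMS/IP Stud.\ Adv.\ Math.}, \textbf{42} (2008), 41--61.

\bibitem{Mo}
S.\ Mori, Projective manifolds with ample tangent bundles, \textit{Ann.\ of Math.}, \textbf{110} (1979), 593--606.

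\bibitem{Na}
T.\ Nagaoka, On a sufficient condition for a Fano manifold to be covered by rational $N$-folds, arXiv:1805.11244.

\bibitem{OSS}
C.\ Okonek, M.\ Schneider, and H.\ Spindler, \textit{Vector Bundles on Complex Projective Spaces}, Progr.\ Math., vol.\ 3, Birkh\"auser (1980).

\bibitem{Su1}
T.\ Suzuki, Higher order minimal families of rational curves and Fano manifolds with nef Chern characters, \textit{J.\ Math.\ Soc.\ Japan}, \textbf{73} (2021), 949--964. Definitions and numbering follow the 2016 version, arXiv:1606.09350.

\bibitem{Su2}
T.\ Suzuki, Fano manifolds whose Chern characters satisfy some positivity conditions, arXiv:2407.13434.

\end{thebibliography}
\end{document}
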